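\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cont}{\operatorname{Cont}_{d}}
\newcommand{\Occ}{\mu_{\mathrm{O}}}
\newcommand{\dist}{\operatorname{dist}}
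\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cB}{\overline B}

\title[Translation-Invariant Measures as Natural Length]{Translation-Invariant Measures as Natural Length for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<\kappa<8$. Using conformal covariance and a first-moment bound, Zhan recently proved that an exact Hausdorff measure on chordal $\mathrm{SLE}_\kappa$ is a constant multiple of natural length. We prove that translation invariance alone suffices. Subject only to measurability, every translation-invariant Borel measure on the plane gives each segment of the trace in the open half-plane a mass equal to its natural length times a deterministic constant in $[0,\infty]$. No scaling, covariance or moment condition is imposed. We also treat measures with no symmetry: an atomless Borel measure that is almost surely locally finite on the trace agrees there with the local time of SLE associated with a unique deterministic measure.
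\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa\in(0,8)$ is fixed, $d=1+\kappa/8$, and $p=2-d$. We denote by $\gamma$ the chordal $\mathrm{SLE}_\kappa$ curve in $\HH$ from $0$ to $\infty$, in capacity time, and by $\Gamma$ its trace \cite{RS}. Lawler and Rezaei \cite{LR} showed that every segment of $\gamma$ has a $d$-dimensional Minkowski content $\Cont$, and that this content gives the natural parametrization of \cite{LS,LZ}. We call the resulting occupation measure $\Occ$ the natural length. Its mean has density $G$, the SLE Green function.

OpenAI \cite{OAI} found that $h_\kappa(r)=r^d(\log\log(1/r))^{p/2}$ is an exact Hausdorff gauge for $\Gamma$. Zhan \cite{Zhan26} then proved that $\mathcal H^{h_\kappa}$, restricted to $\Gamma$, is a constant multiple of $\Occ$. His proof covers every gauge that varies regularly with index $d$, gives positive finite mass to segments, and gives finite expected mass to bounded sets. It rests on the conformal covariance of such a measure and on its first moment. Earlier, Holden and Yuan \cite{HY} had identified one particular $\psi$-variation with natural length. The uniqueness theorems for natural measures on related fractals in \cite{AS,CL} also assume conformal covariance. We show that neither covariance nor moments are needed.

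Let $\lambda$ be a Borel measure on $\CC$, not necessarily $\sigma$-finite, and put $\lambda_\Gamma(E)=\lambda(E\cap\Gamma\cap\HH)$. So that probabilistic statements make sense, we always assume that $K\mapsto\lambda(K)$ is universally measurable on the space of compact sets. Hausdorff measures, for any gauge and any norm, have this property.

\begin{theorem}\label{thm:main}
If $\lambda$ is translation invariant, there is a deterministic $C_\lambda\in[0,\infty]$ such that, almost surely,
\[
 \lambda_\Gamma(\gamma([s,t]))=C_\lambda\Cont(\gamma([s,t]))\qquad\text{for all }0\le s<t<\infty .
\]
If $C_\lambda<\infty$, then $\lambda_\Gamma=C_\lambda\Occ$ almost surely.
\end{theorem}

For $\lambda=\mathcal H^{h_\kappa}$ we have $0<C_\lambda<\infty$ by \cite{OAI}, and we recover Zhan's theorem.

The second theorem drops invariance as well. Write $I(\nu)=\iint|z-w|^{-p}\nu(dz)\nu(dw)$ for the energy of a measure $\nu$, and $\nu_\varepsilon$ for its convolution with a smooth approximate identity supported in $B(0,\varepsilon)$. If $\nu$ has finite energy and compact support in $\HH$, the \emph{local time} of SLE on $\nu$ is the random measure
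\begin{equation}\label{eq:local-time}
 \mu^\nu(dz)=\lim_{\varepsilon\downarrow0}\nu_\varepsilon(z)\,\Occ(dz);
\end{equation}
see Lemma \ref{lem:local-time}. We call $\nu$ \emph{admissible} if $\HH$ can be partitioned into countably many Borel sets $E_j\Subset\HH$ with $I(\nu|_{E_j})<\infty$, and then we put $\mu^\nu=\sum_j\mu^{\nu|_{E_j}}$. Area is admissible, with local time $\Occ$. Arc length on a line is also admissible.

\begin{theorem}\label{thm:revuz}
Suppose that $\lambda$ has no atoms and that $\lambda_\Gamma$ is almost surely finite on compact subsets of $\HH$. Then $\nu(dz)=G(z)^{-1}\EE[\lambda_\Gamma(dz)]$ is admissible, and $\lambda_\Gamma=\mu^\nu$ almost surely. In particular, $\lambda_\Gamma$ is determined by its mean.
\end{theorem}

This is an analogue for SLE of Revuz's description of additive functionals of a Markov process \cite{Revuz}. We do not evaluate the constant $C_\lambda$. For general $\lambda$ we make no assertion about $\Gamma\cap\RR$; for Hausdorff measures see Remark \ref{rem:real}.

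Without covariance, the mean of $\lambda_\Gamma$ in one domain does not directly determine its mean in another, so the Doob--Meyer argument of \cite{Zhan26} is unavailable. We work instead with Zhan's SLE loop measure \cite{ZhanLoop}. Section \ref{sec:loop} shows that the loop looks the same from a $\lambda$-typical point as from a point typical for natural length, provided the mean is $\sigma$-finite. The idea is close to the uniqueness of the rooted loop measure in \cite[Theorem 4.1(vii)]{ZhanLoop}. Section \ref{sec:move} moves arcs unchanged from one domain to another, by the familiar device of growing the curve from both ends. Section \ref{sec:finite} removes the moment assumption, in part by an argument modeled on Wiener's test. The theorems are proved in Section \ref{sec:proofs}.

\section{Inputs and notation}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\kappa$. Put $\beta=8/\kappa-1$. We write $A$ for area and $|\sigma|$ for the total mass of a measure $\sigma$. Curves are oriented, nowhere locally constant, and taken modulo reparametrization. The distance $\varrho$ between curves is the uniform spherical distance, minimized over reparametrizations. An \emph{arc} is the restriction of a curve to a compact interval; it need not be simple. A \emph{marked domain} is a simply connected domain with a starting and a target prime end.

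Chordal SLE is reversible \cite{ZhanRev,MS3} and has no triple points \cite[Remark 5.3]{MW}. We also use the support theorem \cite{TY}: with positive probability, SLE in a disk is as $\varrho$-close as we wish to any given simple path joining the marked points through the interior.

In a marked domain, $r^{-p}\PP[\dist(z,\Gamma)\le r]$ converges as $r\downarrow 0$ to $G(z)=c\,\Upsilon^{-p}S^\beta$, which is the density of $\EE\Occ$ \cite{LR}. Here $\Upsilon$ is half the conformal radius at $z$, and $S$ is the sine of the argument of $z$ in half-plane coordinates. We write $G_t,\Upsilon_t,S_t$ for these quantities in the domain remaining at time $t$, with $G_t(z)=0$ once $z$ is swallowed. The probability that $\Upsilon_t$ ever falls below $s\Upsilon_0$ is at most $Cs^p$. Weighting by the local martingale $G_t(w)$ gives the first arm of two-sided radial SLE through $w$, which is a radial $\mathrm{SLE}_\kappa(2)$.

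Let $P_y(x)=x^\beta$ for $x\ge y$ and $P_y(x)=y^{\beta-p}x^p$ for $x\le y$. For distinct $z_1,z_2\in\overline\HH\setminus\{0\}$, put $y_j=\Im z_j$, $l_1=|z_1|$ and $l_2=|z_2|\wedge|z_2-z_1|$. By \cite[Theorem 1.1]{RZ1},
\begin{equation}\label{eq:RZ}
 \PP[\dist(z_j,\Gamma)\le r_j,\ j=1,2]\le C\prod_{j=1}^2\frac{P_{y_j}(r_j\wedge l_j)}{P_{y_j}(l_j)}.
\end{equation}
Together with Koebe's theorem, this shows that in any marked domain containing $B(0,10)$,
\begin{equation}\label{eq:two-point}
 \PP[\Gamma\text{ meets }\cB(z,r)\text{ and }\cB(w,r)]\le Cr^{2p}(|z-w|\vee r)^{-p},\qquad |z|,|w|\le2,\quad r\le1 .
\end{equation}
The second moment measure of $\Occ$ has a density $G(z,w)$ \cite{LR}. It is continuous off the diagonal \cite{RZ2}, and in the setting of \eqref{eq:two-point} it is at most $C|z-w|^{-p}$.

We need two standard comparison results.

\begin{lemma}\label{lem:girsanov}
Let $D,D'$ be marked domains with a common simply connected subdomain $U$. Suppose that an open boundary arc $I$ of $U$ is a boundary arc of both domains, contains their common starting point, and contains neither target. Then the two SLE laws are equivalent up to the exit from any compact subset of $U\cup I$.

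Suppose that $U=f(B(0,R')\cap\HH)$ and $I=f((-R',R'))$, where $f:\HH\to D$ is conformal and sends $0,\infty$ to the marked points. Then, for $R<R'$, the density up to the exit from $f(B(0,R)\cap\overline\HH)$ lies between positive constants depending only on $\kappa,R,R'$.
\end{lemma}

\begin{proof}
This is the boundary perturbation rule of \cite[Section 5]{LSW}. Work in half-plane coordinates for $D$, with driving function $W$. Let $\psi$ be the change to half-plane coordinates for $D'$, and let $\psi_t$ be its conjugate by the two Loewner flows. The density is
\[
 \Bigl(\frac{\psi_t'(W_t)}{\psi'(0)}\Bigr)^{(6-\kappa)/(2\kappa)}
 \exp\Bigl(\frac{(6-\kappa)(8-3\kappa)}{12\kappa}\int_0^t\mathcal S\psi_s(W_s)\,ds\Bigr),
\]
where $\mathcal S$ is the Schwarzian derivative. In the second case $t\le R^2/2$, the map $\psi$ reflects to a univalent function on $B(0,R')$, and $\psi_t$ is univalent on a disk of radius $c(R,R')$ about $W_t$. Koebe's distortion theorem bounds the Schwarzian. It also shows that $\psi_t'(W_t)$ is comparable to $|\psi_t'|$ at the Loewner image of $i(R+R')/2$, and hence to $\psi'(0)$.
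\end{proof}

\begin{lemma}\label{lem:riemann}
Let curves $\zeta_n$ converge in $\varrho$ to a simple arc $\zeta$ in the sphere, and fix $z_0\notin\zeta$. Let $D_n$ be the complementary component of $\zeta_n$ containing $z_0$, marked by prime ends at the two endpoints of $\zeta_n$. Then conformal maps $\HH\to D_n$ sending $0,\infty$ to the marked points can be chosen to converge uniformly, in the spherical metric, to such a map for the complement of $\zeta$.
\end{lemma}

\begin{proof}
The curves $\zeta_n$ are uniformly locally connected, so the normalized Riemann maps converge uniformly on $\overline\DD$ \cite[Section 2.2]{Pom}; the length--area proof given there works in the spherical metric. Each endpoint of $\zeta$ has a single preimage, so the preimages of the marked points converge too.
\end{proof}

Let $\LL$ be the $\mathrm{SLE}_\kappa$ loop measure rooted at $\infty$. It is a $\sigma$-finite measure on curves $\omega:\RR\to\CC$ from $\infty$ to $\infty$, parametrized by Minkowski content up to a time shift. Let $\QQ_z$ be the law of two-sided whole-plane SLE from $\infty$ to $\infty$ through the \emph{root} $\omega(0)=z$. The following facts are in \cite[Theorem 4.1 and Section 2.2]{ZhanLoop}.
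\begin{itemize}
\item[(L1)] $\LL$ is invariant under reversal, translations and rotations, and $\LL[F(r\omega)]=r^{-p}\LL[F]$. The loops meeting $\overline\DD$ have finite positive mass.
\item[(L2)] Given the loop up to a stopping time at which it lies in $\CC$, the rest is a chordal SLE to $\infty$ in the remaining domain.
\item[(L3)] For $F\ge0$, $\LL\int F(\omega(t+\cdot))\,dt=\int\QQ_z[F]\,A(dz)$.
\item[(L4)] The law $\QQ_z$ is the translate of $\QQ_0$, which is rotation and scale invariant. Given the \emph{past} $\omega|_{(-\infty,0]}$, the \emph{future} $\omega|_{[0,\infty)}$ is a chordal SLE. The future alone is a whole-plane $\mathrm{SLE}_\kappa(2)$; let $(\G_t)$ be its filtration. For a stopping time $\tau>0$, given $\G_\tau$, the rest of the future followed by the past is a two-sided radial SLE from $\omega(\tau)$ to $z$ through $\infty$.
\end{itemize}
By (L2), loops have no triple points and \eqref{eq:two-point} holds for $\LL$. Natural length does not charge double points, so by (L3) the root is $\QQ_z$-almost surely visited only once.

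A \emph{length functional} is a universally measurable function $\ell$ from arcs to $[0,\infty]$ that is additive under concatenation. For a curve $\omega$, let $Z$ be the closed set of times $t$ such that $\ell(\omega|_{[t-\varepsilon,t+\varepsilon]})=\infty$ for all small $\varepsilon$. Define a measure $\Theta$ on the time axis by taking the Stieltjes measure of $\ell$ off $Z$ and giving infinite mass to each point of $Z$. The rule $\omega\mapsto\Theta$ commutes with reparametrization and with restriction to open time intervals. We call any measurable rule with these two properties a \emph{clock}. For a clock $\Theta$ and a Borel set $E$, put
\[
 \Theta^E(dt)=\one_E(\omega(t))\,\Theta(dt),\qquad
 \nu_\Theta(E)=\LL\bigl[|\Theta^E|\bigr],\qquad
 \Lambda(E)=\LL\bigl[1-e^{-|\Theta^E|}\bigr].
\]
Then $\Theta^E$ is a clock and $\nu_\Theta$ is a measure. The truncated mean $\Lambda$ is subadditive and is finite on bounded sets.

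An atomless $\lambda$ defines the length functional
\begin{equation}\label{eq:indicatrix}
 \ell(\eta)=\int\#\eta^{-1}(z)\,\lambda(dz),
\end{equation}
which is the increasing limit of the sums $\sum_J\lambda(\eta(J))$ over dyadic partitions. Its clock has no atoms off $Z$. On arcs of SLE, $\lambda(\eta)\le\ell(\eta)\le2\lambda(\eta)$.

\section{The loop seen from a short arc}\label{sec:loop}

The first lemma says that the loop forgets a short arc, however irregular that arc is. Compare the convergence to stationarity in \cite[Section 2.1]{MS4}.

\begin{lemma}\label{lem:forget}
Let $F$ be a bounded $\varrho$-Lipschitz function of the past and the future. Let $\tau$ be the exit time of the future from a disk of radius $\rho$ containing the root $z$. As $\rho\to0$, $\QQ_z[F\mid\G_\tau]-\QQ_z[F]\to0$, uniformly in the realization, in the disk, and in $z$ ranging over a bounded set.
\end{lemma}

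\begin{proof}
The estimate will depend only on the bound and the Lipschitz constant of $F$, so we take $z=0$. Parametrize the future so that its hull at time $u\in\RR$ has logarithmic capacity $e^u$. Let $g_u(w)=w+O(1)$ map the exterior of the hull onto $\{|w|>e^u\}$. Then $|g_u^{-1}(w)-w|\le5e^u$. Write the images of the root and the tip as $e^{u+iV_u}$ and $e^{u+i(V_u+X_u)}$, with $0<X_u<2\pi$. Then
\[
 dX=\sqrt\kappa\,dB+2\cot(X/2)\,du,\qquad dV=-\cot(X/2)\,du .
\]
Given the future up to time $u$, the remainder is the image under $g_u^{-1}$ of a two-sided radial SLE in $\{|w|>e^u\}$. Complete that SLE by two radii, and let $\phi_u(X_u,V_u)$ be the mean of $F$ for the completed curve. The function $\phi_u$ is bounded, and is periodic and Lipschitz in its second variable. It differs from the conditional mean of $F$ by $O(e^u)$.

The capacity at time $\tau$ is at most $\rho$. So it suffices to show, for such a function $\phi$, that the mean of $\phi(X_T,V_T)$ converges as $T\to\infty$, uniformly in the initial state, to a limit independent of that state. By Fej\'er's theorem we may take $\phi=\varphi(X)e^{ikV}$ with $\varphi$ bounded.

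The diffusion $X$ is positive recurrent, with entrance boundaries at $0$ and $2\pi$. Its hitting time of $\pi$, and the meeting time of two independent copies, are therefore tight uniformly in the starting points. This settles $k=0$. Reflecting an excursion of $X$ from $\pi$ preserves the law of $X$ and changes the sign of the increment $v$ of $V$ over that excursion. So for $k\ne0$ the mean has modulus at most $\|\varphi\|_\infty\EE\prod|\cos(kv)|$, where the product is over the excursions completed by time $T$. This tends to zero uniformly.
\end{proof}

It follows that if an open set of rooted curves has positive $\QQ_0$-probability, then its conditional probability under $\QQ_z$, given the future up to the exit from $B(0,\rho)$, is bounded below for all small $\rho$ and $|z|<\rho$.

Lemma \ref{lem:forget} says nothing about returns at the scale of the conditioned arc, which we now bound. Related estimates appear in \cite{Lawler,FL,KS}. We need one that holds for all $\kappa<8$ and after every initial arc.

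\begin{lemma}\label{lem:return}
Let $|z|\le\varepsilon<1/4$ and let $\tau$ be the exit time of the future from $\DD$. Under $\QQ_z$, given $\G_\tau$, the future returns to $\cB(0,\varepsilon)$ after $\tau$ with probability at most $C/\log(1/\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a radial $\mathrm{SLE}_\kappa(2)$ in $\DD$ from $1$ to $0$, with any force point $b\in\partial\DD\setminus\{1\}$. We first show that
\begin{equation}\label{eq:boundary}
 \PP[\eta\text{ meets }\cB(x,s|x-1|)]\le Cs^{\beta/2},\qquad x\in\partial\DD\setminus\{1\}.
\end{equation}
We may assume $s<1/100$. Let $g:\DD\to\HH$ be the M\"obius map with $g(1)=0$, $g(b)=\infty$ and $|w|=1$, where $w=g(0)$. Thus $|g(v)|=|v-1|/|v-b|$. A stopping time $T$ occurs for $g(\eta)$ before it reaches $w$ with probability $\EE[G_T(w);T<\infty]/G(w)$, where $\EE$ refers to chordal SLE.

Suppose that $|x-b|>\sqrt s|x-1|$. Then $B(x,\sqrt s|x-1|)$ omits $0$, $1$ and $b$. By Koebe's theorem, $g$ maps the disk in \eqref{eq:boundary} into $\cB(g(x),C\sqrt s\,l)$, where $l=|g(x)|\wedge|g(x)-w|$. If $T$ is the hitting time of this disk, Fatou's lemma and \eqref{eq:RZ} give
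\[
 \EE[G_T(w);T<\infty]\le\liminf_{r\downarrow0}r^{-p}\PP[T<\infty,\ \dist(w,\Gamma)\le r]\le CG(w)s^{\beta/2}.
\]

Otherwise $|g|\ge R:=(1-s)/(2\sqrt s)$ on the disk in \eqref{eq:boundary}. Let $T$ be the exit time from $B(0,R)$, and put $y=\Im w$. A Brownian motion from $w$ can reach one of the two sides of the remaining domain only by leaving $B(0,R)$. Beurling's estimate and the gambler's ruin estimate give $S_T\le C(\Upsilon_T/y)^{1/2}y/R$. Splitting according to the dyadic size of $\Upsilon_T/y$, we get
\[
 \EE[G_T(w)]\le C\sum_{k\ge0}2^{-kp}(2^{-k}y)^{-p}(2^{-k/2}y/R)^\beta\le CG(w)R^{-\beta}.
\]
This proves \eqref{eq:boundary}.

Now apply the inversion $\zeta\mapsto1/(\zeta-z)$ to the exterior of the hull of $\omega([0,\tau])$. Let $F$ map $\DD$ conformally onto the image, with $F(0)=0$ and $F(1)$ the image of the tip. The rest of the future becomes $F(\eta)$. The radial ray from $\omega(\tau)$ to $\infty$ becomes a path in $B(0,2)$, so the Gehring--Hayman theorem \cite[Theorem 4.20]{Pom} gives $|F|\le C$ on $[0,1)$. Since $\dist(F(v),\partial F(\DD))\le2+|F(v)|$, Koebe's theorem shows that $1+|F|$ changes by a bounded factor over a bounded hyperbolic distance.

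Put $L=\log(1/(2\varepsilon))$, which we may assume large, and $\phi=\log(1+|F|)\wedge L$. For a Whitney square $Q$ of $\DD$, let $a_Q$ be the oscillation of $\phi$ on $Q$. Then $a_Q^2\le C\int_{F(Q)}(1+|\zeta|)^{-2}A(d\zeta)$, and $a_Q=0$ unless $F(Q)\subset B(0,Ce^L)$. Hence
\begin{equation}\label{eq:oscillation}
 \sum_Qa_Q^2\le CL .
\end{equation}
Define the depth of $Q$ as the integer part of $\log_2^+(\dist(Q,1)/\diam Q)$.

A return means that $\eta$ visits a point $v=|v|x$ with $\phi(v)=L$. The points $rx$ with $1-r\ge|x-1|/4$ are within bounded hyperbolic distance of $[0,1)$, so $\phi\le C$ there. The rest of the segment $[0,v)$ meets a bounded number of squares of each depth. Thus one of these squares, say of depth $j$, has $a_Q\ge cL/(j+1)^2$, and $v$ lies within $C\diam Q$ of it. By \eqref{eq:oscillation}, at most $C(j+1)^4/L$ squares satisfy this inequality. By \eqref{eq:boundary}, a square of depth $j$ is approached so closely with probability at most $C2^{-j\beta/2}$. Summing over $j$ proves the lemma.
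\end{proof}

The next lemma passes from conditional estimates at the root to estimates at points sampled from any clock. An \emph{excursion} in an open disk $B$ is a component $e$ of $\{t:\omega(t)\in B\}$.

\begin{lemma}\label{lem:excursion}
Let $B'\subset B$ be open disks, let $\overline E\subset B'$, and let $\Theta$ be a clock. Let $\Phi\ge0$ be a function of a loop with a distinguished time, and let $\Phi_e$ be its value at the right endpoint of an excursion $e$ in $B$. Suppose that, with $\tau$ the exit time of the future from $B$ and $\Phi$ evaluated at $\tau$,
\[
 \underline q\le\QQ_z[\Phi\mid\G_\tau]\le\overline q\qquad\text{for all }z\in B'.
\]
Then, for both $f_e=1-e^{-\Theta^E(e)}$ and $f_e=\Theta^E(e)$,
\[
 \underline q\,\LL\sum_ef_e\le\LL\sum_ef_e\Phi_e\le\overline q\,\LL\sum_ef_e .
\]
\end{lemma}

\begin{proof}
The second case follows from the first by replacing $\Theta$ with $s\Theta$, dividing by $s$, and letting $s\downarrow0$. In the first case, define a measure $N$ on each excursion $e$ by
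\[
 N((t,\sup e))=1-\exp\bigl(-\Theta^E((t,\sup e))\bigr).
\]
It has mass $f_e$ and is carried by times at which $\omega\in\overline E$. For a rooted curve put
\[
 \phi=\delta^{-1}N\{t\in(0,\delta):\omega([0,t])\subset B'\}.
\]
This is $\G_\tau$-measurable and vanishes unless the root is in $B'$. By (L3) and Fubini's theorem,
\[
 \int\QQ_z[\phi\Phi]\,A(dz)=\LL\sum_e\Phi_e\int_e\chi_\delta\,dN,
\]
where $\chi_\delta(t)$ is the proportion of $s\in(t-\delta,t)$ with $\omega([s,t])\subset B'$. The left side lies between $\underline q$ and $\overline q$ times its value for $\Phi=1$. As $\delta\downarrow0$, $\chi_\delta\uparrow1$ on the support of $N$, and monotone convergence finishes the proof.
\end{proof}

\begin{proposition}\label{prop:campbell}
If $\Theta$ is a clock and $\nu_\Theta$ is $\sigma$-finite, then
\begin{equation}\label{eq:campbell}
 \LL(d\omega)\,(\omega_*\Theta)(dz)=\QQ_z(d\omega)\,\nu_\Theta(dz).
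\end{equation}
In particular, $\omega_*\Theta$ is carried by points visited once. If $\nu_\Theta=aA$ with $a<\infty$, then $\Theta(dt)=a\,dt$ for $\LL$-almost every loop.
\end{proposition}

\begin{proof}
Let $E$ be bounded with $\nu_\Theta(E)<\infty$, and let $F\ge0$ be a bounded Lipschitz function of the loop. Split $E$ into finitely many Borel sets, each with closure in a disk of radius $\rho$. Apply Lemma \ref{lem:excursion} to each piece, with $\Phi=F$ and $f_e$ linear. By Lemma \ref{lem:forget} and the continuity of $z\mapsto\QQ_z[F]$, letting $\rho\to0$ gives
\[
 \LL\bigl[F\,|\Theta^E|\bigr]=\int_E\QQ_z[F]\,\nu_\Theta(dz).
\]
This proves \eqref{eq:campbell}. The root is visited once, so $\Theta$ is determined by $\omega_*\Theta$. The last assertion follows by comparing \eqref{eq:campbell} with (L3).
\end{proof}

\section{Moving arcs between domains}\label{sec:move}

Consider a measurable rule that declares some times of each curve \emph{exceptional}, where the decision at a time depends only on the curve in an arbitrarily small neighborhood of that time. In our applications the exceptional set is open or closed.

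\begin{lemma}\label{lem:transfer}
Let $D$ and $D'$ be marked domains containing a disk $O$. If SLE in $D$ is in $O$ at an exceptional time with positive probability, then so is SLE in $D'$. Either statement is equivalent to the same statement for $\LL$.
\end{lemma}

\begin{proof}
The assertion about $\LL$ follows from the first one by applying (L2) at the hitting time of a larger disk.

Since there are no triple points, every visit to a point is the first or the last. After reversing both curves and the rule if necessary, we may assume that with positive probability some exceptional time $t$ is the first visit to a point of $O$. Let $f_q$ map $\HH$ onto the domain remaining at time $q$, sending $0$ to the tip, in the Loewner normalization. Take a disk $B\Subset O$ containing the point visited at time $t$. By continuity of the curve and of these maps, there are rational $r>0$ and $q<t$ such that $V=f_q(B(0,2r)\cap\HH)\Subset B$ and the curve stays in $f_q(B(0,r)\cap\overline\HH)$ during $[q,t]$. At time $t$ it is in $V$, since that visit is the first.

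By countability and the Markov property, we may fix $B,q,r$ and the curve up to time $q$ so that this event still has positive probability. Write $f=f_q$, and let $a',b'$ be the marked points of $D'$. Let $J$ consist of $f([-2r,2r])$ and a simple path that follows $f(2r+iy)$, $y\ge0$, until it meets $\partial B$, and then runs in $D'\setminus\overline B$ to $a'$. The component $\Sigma$ of $D'\setminus J$ containing $V$ is simply connected. A path $f(2r-\epsilon+iy)$ leads from $V$ to the outside of $B$, so $\Sigma$ agrees with $D'$ near $b'$.

By Lemma \ref{lem:girsanov}, SLE in $\Sigma$ from $f(0)$ to $b'$ has, with positive probability, an exceptional time at which it is in $V$. Stop it at a slightly later rational time, before it has left $V$. By the support theorem, the remainder avoids $J\cup\{a'\}$ with positive probability. On this event the reversed curve passes the exceptional time before it meets $J\cup\{a'\}$. By Lemma \ref{lem:girsanov}, the same happens with positive probability for SLE in $D'$ from $b'$ to $a'$. Reverse once more.
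\end{proof}

We also need a quantitative version. Let $\N_\delta$ be the open set of loops at $\varrho$-distance less than $\delta$ from the real line, oriented from left to right.

\begin{lemma}\label{lem:straight}
For each $\delta>0$ there is $L$ with the following property. If an initial part of a loop leaves a remaining domain containing $B(0,L)$, then the completed loop is in $\N_\delta$ with positive probability. Moreover, $\LL[\N_\delta]>0$ and $\QQ_0[\N_\delta]>0$.
\end{lemma}

\begin{proof}
Take $L$ so large that the complement of $B(0,L/4)$ has spherical diameter much less than $\delta$. Apply the support theorem to a simple path that meets $\cB(0,L/2)$ exactly in its horizontal diameter, crossed from left to right. This gives the first assertion, and then $\LL[\N_\delta]>0$ by (L2). Loops in $\N_{\delta'}$ spend positive time within $O(\delta')$ of $0$, so by (L3) $\QQ_z[\N_{\delta'}]>0$ for some $z=O(\delta')$. Take $\delta'$ much smaller than $\delta$ and translate by $-z$.
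\end{proof}

Let $\zeta$ be a loop stopped on first meeting $\overline\DD$. Let $D_\zeta$ be the remaining marked domain, and $\EE_\zeta$ the expectation for SLE in it. Call $\zeta$ \emph{$\delta$-good} if $0\in D_\zeta$ and $\varrho(\zeta,[-\infty,-1])<\delta$.

\begin{proposition}\label{prop:minorize}
There are $\delta,\varepsilon_0,c>0$, depending only on $\kappa$, such that for every clock, every Borel set $E\subset B(0,\varepsilon_0)$ and every $\delta$-good $\zeta$,
\[
 \EE_\zeta\bigl[1-e^{-\Theta^E((0,T))}\bigr]\ge c\,\Lambda(E),
\]
where $T$ is the exit time from $B(0,3)$.
\end{proposition}

\begin{proof}
Fix $\delta$ small enough for the uses of Lemma \ref{lem:riemann} below. Let $\zeta'$ be the reversed loop stopped on first meeting $\overline\DD$, let $\gamma'$ be its continuation, and let $T'$ be the first time that $\Re\gamma'=-1/4$. Let $\mathcal E$ be the event that $\zeta'$ followed by $\gamma'|_{[0,T']}$ is within $\delta$ of the ray from $+\infty$ to $-1/4$. Choose $\delta'$ so small that on $\N=\N_{\delta'}$ the following hold: the initial part of the loop and $-\zeta'$ are $\delta$-good, $\mathcal E$ occurs, and $\gamma'$ does not visit $B(0,1/8)$ after $T'$.

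We first show that $\N$ carries a fixed proportion of $\Lambda(E)$. By Lemmas \ref{lem:forget} and \ref{lem:straight}, there are $\rho,c_1>0$ such that $\QQ_z[\N\mid\G_\tau]\ge2c_1$ for $|z|<\rho$, where $\tau$ is the exit time from $B=B(0,\rho)$. By Lemma \ref{lem:return}, choose $\varepsilon_0<(\rho\wedge1)/8$ so that, for roots in $B'=B(0,2\varepsilon_0)$, the conditional probability of a return to $\overline{B'}$ is at most $c_1$. Let $\Phi$ be the indicator that $\N$ occurs and there is no return. At most one excursion has $f_e\Phi_e>0$, and $f_e\le1-e^{-|\Theta^E|}\le\sum_ef_e$. So Lemma \ref{lem:excursion} gives
\[
 \LL\bigl[1-e^{-|\Theta^E|};\N\bigr]\ge\LL\sum_ef_e\Phi_e\ge c_1\Lambda(E).
\]
Let $Y=1-e^{-m}$, where $m$ is the $\Theta^E$-mass of $\gamma'|_{(0,T')}$ traversed backward. Applying (L1) and (L2) to the reversed loop, we obtain
\begin{equation}\label{eq:reverse-bound}
 \Lambda(E)\le C\sup_{\zeta'}\EE_{\zeta'}[Y;\mathcal E],
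\end{equation}
where the supremum is over those $\zeta'$ for which $-\zeta'$ is $\delta$-good.

Fix such a $\zeta'$ and any $\delta$-good $\zeta$. Let $\Sigma$ be the component of $\CC\setminus(\zeta\cup\zeta')$ containing $0$. It is simply connected, and we mark it by the two tips. By Lemma \ref{lem:riemann}, $D_\zeta$ has a uniformizing map $f$ uniformly close to $w\mapsto-1-w^2$. Hence $f(B(0,1.4)\cap\HH)\subset\Sigma$, and a curve that stays in $B(-1,3/2)$ stays in $f(B(0,1.3)\cap\overline\HH)$. By Lemma \ref{lem:girsanov}, the SLE laws in $D_\zeta$ and in $\Sigma$, started at the tip of $\zeta$, are comparable up to the exit from $B(-1,3/2)$. By symmetry, the laws in $D_{\zeta'}$ and in $\Sigma$, started at the tip of $\zeta'$, are comparable up to the exit from $B(1,3/2)$. On $\mathcal E$ this exit has not occurred by time $T'$. Therefore
\begin{equation}\label{eq:mixed}
 \EE_{\zeta'}[Y;\mathcal E]\le C\,\EE_\Sigma[Y;\mathcal E].
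\end{equation}

On $\mathcal E$, the domain remaining in $\Sigma$ at time $T'$ is the complementary component, containing $-1/2$, of a curve $\delta$-close to the simple arc from $-1$ through $\infty$ to $-1/4$. The hyperbolic geodesic between the ends of that arc is the segment $[-1,-1/4]$. By Lemma \ref{lem:riemann} and the support theorem, the rest of the SLE in $\Sigma$ stays within $1/8$ of this segment with conditional probability at least $c_2>0$. When it does, the reversed curve makes all the visits to $E$ that are counted in $Y$ before it leaves $B(-1,3/2)$. The reversed curve is an SLE in $\Sigma$ from the tip of $\zeta$, so comparison with $D_\zeta$ gives
\[
 c_2\,\EE_\Sigma[Y;\mathcal E]\le C\,\EE_\zeta\bigl[1-e^{-\Theta^E((0,T))}\bigr].
\]
Combine this with \eqref{eq:reverse-bound} and \eqref{eq:mixed}.
\end{proof}

Keep $\delta$, $\varepsilon_0$ and $\N$ from this proof. Say that $\omega$ is \emph{good at $(x,r)$} if $(\omega-x)/r$ has a $\delta$-good initial part. By Lemma \ref{lem:straight} and (L1), this event has $\LL$-mass $cr^p$. The \emph{window} at $(x,r)$ is the open time interval from the first visit to $\cB(x,r)$ until the subsequent exit from $B(x,3r)$. Apply Proposition \ref{prop:minorize} to the rescaled clock. Given the curve up to the start of the window, and on the event that it is good at $(x,r)$, we get
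\begin{equation}\label{eq:window}
 \EE\bigl[e^{-\Theta^E(\mathrm{window})}\bigr]\le1-c\,r^{-p}\Lambda(E),\qquad E\subset B(x,\varepsilon_0r).
\end{equation}
This holds under $\LL$. It also holds under $\QQ_z$ when the window starts after time $0$.

\section{Finiteness of the mean measure}\label{sec:finite}

Let $Q_0=[0,1)^2$, and let $\mathcal Q_n$ be its partition into half-open squares of side $2^{-n}$. The first lemma turns a large truncated mean into infinite mass.

\begin{lemma}\label{lem:infinite}
Let $\Theta$ be a clock and $\sigma\ne0$ a measure of finite energy on $Q_0$. Suppose that for every $M$ and all large $n$ there is $\sigma'\le\sigma$ with $|\sigma'|\ge|\sigma|/2$ and $\Lambda(Q)\ge M\sigma'(Q)$ for all $Q\in\mathcal Q_n$. Then
\[
 \LL\bigl[|\Theta^{Q_0}|=\infty\bigr]\ge c\,|\sigma|^2/I(\sigma).
\]
\end{lemma}

\begin{proof}
Put $r=2^{-n}/\varepsilon_0$, and take $n$ so large that $r\le1$. Choose a subfamily of $\mathcal Q_n$, with centers $x_Q$ more than $6r$ apart, that carries $\sigma'$-mass at least $c|\sigma|$. Summing over this subfamily, set
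\[
 X=r^{-p}\sum_Q\sigma'(Q)\one\{\omega\text{ is good at }(x_Q,r)\}.
\]
Then $\LL[X]\ge c|\sigma|$, and $\LL[X^2]\le CI(\sigma)$ by \eqref{eq:two-point}. Also, $X$ vanishes off the event $\Omega$ that the loop meets $\cB(0,10)$, and $\Omega$ has finite mass. By the Paley--Zygmund inequality,
\[
 \LL[X\ge c|\sigma|]\ge c\,|\sigma|^2/I(\sigma).
\]

The windows of the chosen squares are disjoint, because the disks $\cB(x_Q,3r)$ are. Take the good ones in chronological order and apply \eqref{eq:window} at the start of each. Since $e^u(1-u)\le1$, this gives
\[
 \LL\bigl[\exp(cMX-|\Theta^{Q_0}|);\Omega\bigr]\le\LL[\Omega].
\]
Hence, for every $K$,
\[
 \LL\bigl[|\Theta^{Q_0}|>K\bigr]\ge c\,|\sigma|^2/I(\sigma)-Ce^{K-cM|\sigma|}.
\]
Let $M\to\infty$ and then $K\to\infty$.
\end{proof}

For translation-invariant clocks we will take $\sigma$ to be area. In general, the next lemma supplies a measure of finite energy.

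\begin{lemma}\label{lem:wiener}
Suppose that the clock $\Theta=\Theta^{Q_0}$ is finite and atomless for $\LL$-almost every loop. Put
\[
 \nu_1(E)=\LL\int e^{-\Theta((t,\infty))}\,\Theta^E(dt).
\]
Then $\nu_1$ is finite, has the same null sets as $\nu_\Theta$, and satisfies $\int|w-x|^{-p}\nu_1(dw)\le C$ for every $x\in\CC$.
\end{lemma}

\begin{proof}
We have $|\nu_1|=\Lambda(Q_0)<\infty$. The null sets agree because the weight is positive. The proof of the last bound does not use the position of $Q_0$, so we take $x=0$. For $k\in\mathbb Z$, let
\[
 E_k=\{2^k\le|w|<2^{k+1}\},\qquad\pi_k=2^{-kp}\Lambda(E_k),
\]
and let $\tau_k$ be the exit time of the future from $B(0,2^k)$. We claim that for a large integer $m$, depending only on $\kappa$,
\begin{equation}\label{eq:annulus}
 \QQ_z\bigl[e^{-\Theta((\tau_{k-m},\tau_{k+m}))}\bigm|\G_{\tau_{k-m}}\bigr]\le1-c\pi_k,\qquad|z|<2^{k-m}.
\end{equation}

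By scaling we may take $k=0$. Under $\QQ_0$, the domain remaining after the past contains some fixed disk with positive probability. By rotation and scale invariance, there is $r_1>0$ such that this holds for each disk of radius $r_1$ centered in $\overline{E_0}$. Fix $r<1/4$ so small that Lemma \ref{lem:straight} applies at scale $r$ in such disks, and cover $E_0$ by finitely many disks $B(x_i,\varepsilon_0r)$ with $x_i\in\overline{E_0}$. Consider the event that $(\omega-x_i)/r\in\N$, the past avoids $\cB(x_i,r)$, and the future enters $B(x_i,r)$ before leaving $B(0,R)$. It is open, and for large $R$ it has positive $\QQ_0$-probability.

By Lemma \ref{lem:forget}, for large $m$ and each $i$, the following has conditional probability at least $c$ given $\G_{\tau_{-m}}$: the curve is good at $(x_i,r)$, and the window starts between $\tau_{-m}$ and $\tau_m$. The window then also ends before $\tau_m$. By subadditivity, some $i$ has $\Lambda(E_0\cap B(x_i,\varepsilon_0r))\ge c\pi_0$. Now \eqref{eq:window} proves \eqref{eq:annulus}.

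Next consider excursions in $B(0,2^{n+m})$, with $f_e=1-e^{-\Theta^{E_n}(e)}$. Let $\Phi$ be the indicator of no return to $\cB(0,2^{n+2})$. For large $m$, Lemmas \ref{lem:return} and \ref{lem:excursion} give
\[
 \tfrac12\LL\sum_ef_e\le\LL\sum_ef_e\Phi_e\le\Lambda(E_n).
\]
Since $\Theta$ is atomless, the contribution of $e$ to the integral defining $\nu_1(E_n)$ is at most $f_ee^{-\Theta((\sup e,\infty))}$. Apply Lemma \ref{lem:excursion} again, with this exponential as $\Phi$, and iterate \eqref{eq:annulus}. The result is
\[
 2^{-np}\nu_1(E_n)\le2\pi_n\prod_{j\ge1}(1-c\pi_{n+2mj}).
\]
On each residue class of $n$ modulo $2m$, the sum of the right side telescopes and is at most $2/c$. Also $\nu_1(\{0\})=0$, because almost no loop meets $0$. Hence $\int|w|^{-p}\nu_1(dw)\le4m/c$.
\end{proof}

\begin{proposition}\label{prop:admissible}
Under the hypotheses of Lemma \ref{lem:wiener}, $Q_0$ can be partitioned into countably many Borel sets on each of which $\nu_\Theta$ has finite energy.
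\end{proposition}

\begin{proof}
Let $Q_n(z)$ be the square of $\mathcal Q_n$ containing $z$, and put
\[
 \nu^{(n)}(E)=\LL\int\exp\bigl(-|\Theta^{Q_n(\omega(t))}|\bigr)\,\Theta^E(dt).
\]
Since $ue^{-u}\le1-e^{-u}$, we have $\nu^{(n)}(Q)\le\Lambda(Q)$ for $Q\in\mathcal Q_n$. Since $\omega_*\Theta$ is finite and atomless, $\nu^{(n)}\uparrow\nu_\Theta$. Thus $\nu^{(n)}=h_n\nu_1$ and $\nu_\Theta=h\nu_1$, with $h_n\uparrow h$.

Let $\sigma$ be the restriction of $\nu_1$ to $\{h=\infty\}$. It has finite energy by Lemma \ref{lem:wiener}. If $\sigma\ne0$, then Lemma \ref{lem:infinite} applies, with $\sigma'$ the restriction of $\sigma$ to $\{h_n\ge M\}$. This contradicts the finiteness of $\Theta$. So we may take $h$ finite everywhere, and the sets $\{j-1\le h<j\}$ give the partition.
\end{proof}

\section{Identification with natural length and local time}\label{sec:proofs}

We prove Theorem \ref{thm:main} in a more general form.

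\begin{proposition}\label{prop:functional}
For every translation-invariant length functional $\ell$ there is $C_\ell\in[0,\infty]$ with the following property. In any marked domain, almost surely, every arc $\eta$ of SLE lying in the open domain satisfies $\ell(\eta)=C_\ell\Cont(\eta)$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the clock of $\ell$, and put
\[
 c_n=\sum_{Q\in\mathcal Q_n}\Lambda(Q)=\LL\sum_{Q\in\mathcal Q_n}\bigl(1-e^{-|\Theta^Q|}\bigr).
\]
The inner sum is nondecreasing in $n$. By translation invariance, $\Lambda(Q)=c_nA(Q)$ for $Q\in\mathcal Q_n$. Let $C_\ell=\lim c_n$.

Suppose that $C_\ell<\infty$. For $a>0$, let $Z_a$ be the set of times of $\Theta$-mass at least $a$. The limit of the inner sum is at least $(1-e^{-a})\,\#(\omega(Z_a)\cap Q_0)$. There are no triple points, so counting measure on $Z_a$ is a clock whose mean measure is finite on $Q_0$. That mean measure is translation invariant, hence a finite multiple of $A$. By Proposition \ref{prop:campbell}, the counting measure is a multiple of $dt$, and so $Z_a$ is empty. Thus $Z$ is empty, and $\Theta$ is locally finite and atomless. The inner sum now increases to $|\Theta^{Q_0}|$, so $\nu_\Theta=C_\ell A$. Proposition \ref{prop:campbell} gives $\Theta=C_\ell\,dt$.

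Suppose that $C_\ell=\infty$. Lemma \ref{lem:infinite}, with $\sigma=A|_{Q_0}$, shows that $\omega(Z)$ meets $\overline{Q_0}$ on a set of mass at least $c$. The same constant works for the rescalings of $\ell$. So for $Q\in\mathcal Q_n$, the set $\omega(Z)$ meets $\overline Q$ on a set of mass at least $c2^{-np}$. Put
\[
 X_n=2^{-nd}\,\#\{Q\in\mathcal Q_n:\overline Q\cap\omega(Z)\ne\varnothing\}.
\]
Then $\LL[X_n]\ge c$, and $\LL[X_n^2]\le C$ by \eqref{eq:two-point}. Hence $\limsup X_n>0$ on a set of positive mass.

If $Z$ is Lebesgue null, the compact set $Z\cap\omega^{-1}(\overline{Q_0})$ can be covered by finitely many intervals of arbitrarily small total length. Since time is Minkowski content, this forces $X_n\to0$. So the clock $\one_Z\,dt$ is not almost everywhere zero. Its mean measure is translation invariant and at most $A$. By Proposition \ref{prop:campbell}, $\one_Z\,dt=a\,dt$ for a constant $a>0$. As $Z$ is closed, $Z=\RR$ almost everywhere.

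To finish, apply Lemma \ref{lem:transfer}. If $C_\ell=\infty$, declare the times outside $Z$ exceptional. If $C_\ell<\infty$, declare a time exceptional unless it has a neighborhood on which the curve can be parametrized by Minkowski content and $\Theta$ is $C_\ell$ times that time. In both cases almost no loop has an exceptional time. Hence SLE has none inside its domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\lambda$ has an atom, then every point is an atom of the same mass, and $C_\lambda=\infty$ works. Otherwise apply Proposition \ref{prop:functional} to \eqref{eq:indicatrix}, and put $C_\lambda=C_\ell$.

Suppose that $C_\lambda=\infty$. Every segment contains an arc $\eta$ in $\HH$, and $\lambda(\eta)\ge\ell(\eta)/2=\infty$. Suppose that $C_\lambda<\infty$. Then $\#\gamma^{-1}(z)\,\lambda_\Gamma(dz)=C_\lambda\Occ(dz)$. Since $\Occ$ does not charge double points, $\lambda_\Gamma=C_\lambda\Occ$. Finally, $\Occ(\gamma([s,t]))=\Cont(\gamma([s,t]))$ by \cite{LR}.
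\end{proof}

We turn to local times. For a loop, $\Occ$ denotes the image of Lebesgue measure under $\omega$.

\begin{lemma}\label{lem:local-time}
Let $\nu$ have finite energy and compact support in $\HH$. The limit \eqref{eq:local-time} exists in $L^2$ when tested against a continuous function, both for $\gamma$ and under $\LL$. For $\gamma$ its mean is $G\nu$. Under $\LL$,
\begin{equation}\label{eq:campbell-nu}
 \LL(d\omega)\,\mu^\nu(dz)=\QQ_z(d\omega)\,\nu(dz).
\end{equation}
For admissible $\nu$, the definition of $\mu^\nu$ does not depend on the partition.
\end{lemma}

\begin{proof}
For continuous $g$, the mixed second moment of two approximations is
\[
 \iint g(z)g(w)G(z,w)\nu_\varepsilon(z)\nu_{\varepsilon'}(w)\,A(dz)A(dw).
\]
Move the two convolutions onto the kernel. Near the support of $\nu$, the smoothed kernel converges off the diagonal and is bounded by a constant times $|z-w|^{-p}$. So the moments converge as $\varepsilon,\varepsilon'\to0$, and the approximations are Cauchy in $L^2$. For $\LL$, condition on the loop up to its hitting time of a large disk; the bound is uniform in the remaining domain.

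The mean is the limit of $G\nu_\varepsilon A$. For bounded continuous $F$, (L3) gives
\[
 \LL[F\mu^\nu(g)]=\lim_{\varepsilon\downarrow 0}\int g(z)\QQ_z[F]\nu_\varepsilon(z)\,A(dz)=\int g(z)\QQ_z[F]\,\nu(dz),
\]
which is \eqref{eq:campbell-nu}. The map $\nu\mapsto\mu^\nu$ is additive and positive, and has mean $G\nu$. It is therefore countably additive, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:revuz}]
Let $\Theta$ be the clock of \eqref{eq:indicatrix}. Almost surely, $\gamma$ is not in $\HH$ at any time of $Z$. By Lemma \ref{lem:transfer}, the same is true for almost every loop. After a translation and a dilation, Proposition \ref{prop:admissible} applies to $\Theta^Q$ for every square $Q\Subset\HH$. Hence $\nu_\Theta|_\HH$ is admissible.

Let $E\Subset\HH$ be a member of a partition that shows this, and put $\sigma=\nu_\Theta|_E$. It suffices to prove that $\lambda_\Gamma|_E=\mu^\sigma$. Indeed, summing over the partition and taking expectations then identifies $\nu_\Theta|_\HH$ with $\nu$.

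Comparing \eqref{eq:campbell} and \eqref{eq:campbell-nu} gives $\omega_*\Theta^E=\mu^\sigma$ for almost every loop. Choose a deterministic sequence $\varepsilon_k\downarrow0$ along which \eqref{eq:local-time} converges weakly, both almost surely for $\gamma$ and for almost every loop. The measures $\sigma_{\varepsilon_k}(\omega(t))\,dt$ have bounded mass and live on a compact time interval. Every limit point has image $\omega_*\Theta^E$, which is carried by points visited once. Therefore
\begin{equation}\label{eq:time-limit}
 \sigma_{\varepsilon_k}(\omega(t))\,dt\longrightarrow\Theta^E(dt).
\end{equation}
Declare a time exceptional unless it has a neighborhood on which the curve can be parametrized by Minkowski content and \eqref{eq:time-limit} holds vaguely. By Lemma \ref{lem:transfer}, \eqref{eq:time-limit} also holds for $\gamma$ in its natural time. Consequently
\begin{equation}\label{eq:multiplicity}
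 \#\gamma^{-1}(z)\one_E(z)\,\lambda_\Gamma(dz)=\mu^\sigma(dz).
\end{equation}

It remains to show that $\Theta^E$ gives no mass to second visits of $\gamma$. Return to capacity time, with Loewner maps $g_t$ and driving function $W_t$. For $w\in\HH$, put $\xi_t=g_t(w)-W_t$. In the time scale $s=\log(\Upsilon_0/\Upsilon_t)$, Loewner's equation gives
\[
 dt=\frac{|\xi|^2}{4S^2}\,ds,\qquad\Im\xi\le e^{-s/2}\Im w .
\]
Under the law weighted by $G_t(w)$, the angle $\arg\xi$ has density at most $C\sin^{8/\kappa}$ for $s\ge1$ \cite[Section 2]{LR}. Fix $0<a<\beta\wedge2$, and let $T_R$ be the exit time of $\gamma$ from $B(0,R)$. Before $T_R$ the modulus $|\xi|$ is bounded, so $|\xi|^2\le C'(\Im\xi/S)^a$. Here and below $C'$ depends on $R$, $a$, $\sigma$ and a compact neighborhood of $E$ containing $w$. Since $\sin^{8/\kappa-2-a}$ is integrable, for small $r$,
\[
 \EE\int_0^{T_R}G_t(w)\one\{\Upsilon_t(w)\le2r\}\,dt\le C'r^{a/2}.
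\]
Integrate against $\sigma_{\varepsilon_k}$. The Markov property at time $t$, \eqref{eq:time-limit} and Fatou's lemma give
\[
 \EE\int_0^{T_R}\Theta^E\{u>t:\dist(\gamma(u),\gamma([0,t]))<r\}\,dt\le C'r^{a/2}.
\]
Let $r\to0$ and $R\to\infty$. Almost surely, for a dense set of $t$, the set $\{u>t:\gamma(u)\in\gamma([0,t])\}$ is $\Theta^E$-null. Countably many of these sets cover all second visits. So $\lambda$ gives no mass to the double points in $E$, and \eqref{eq:multiplicity} becomes $\lambda_\Gamma|_E=\mu^\sigma$.
\end{proof}

\section{Consequences for Hausdorff measures and variations}

The conformal change of variables used in \cite{Zhan26} has a counterpart for all diffeomorphisms.

\begin{corollary}[Area formula]
There is a continuous function $J:\mathrm{GL}_2(\RR)\to(0,\infty)$ with the following property. Almost surely, for every $C^1$ diffeomorphism $F$ from an open set $U\subset\HH$ onto a planar open set, and every Borel set $E\subset U$,
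\[
 \mathcal H^{h_\kappa}(F(\Gamma\cap E))=\int_EJ(DF(z))\,\Occ(dz).
\]
\end{corollary}

\begin{proof}
Let $J(T)$ be the constant of Theorem \ref{thm:main} for the measure $E\mapsto\mathcal H^{h_\kappa}(TE)$. By regular variation, an $L$-Lipschitz map multiplies $\mathcal H^{h_\kappa}$ by at most $L^d$. So $J$ is continuous, and it is positive and finite by \cite{OAI}. Almost surely the formula holds for all rational matrices $T$. Near any point, $F$ is such a matrix followed by a map with bi-Lipschitz constant arbitrarily close to $1$. Partition $E$ accordingly and pass to the limit.
\end{proof}

\begin{corollary}[Slices]
Let $h$ be any gauge. Suppose that, for one line $L_0$ meeting $\HH$, the measure $\mathcal H^h$ is almost surely finite on compact subsets of $\Gamma\cap L_0\cap\HH$. Then there is $c_h\in[0,\infty)$ such that, for each line $L$, almost surely, the restriction of $\mathcal H^h$ to $\Gamma\cap L\cap\HH$ is $c_h$ times the local time of arc length on $L\cap\HH$.
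\end{corollary}

\begin{proof}
Lemma \ref{lem:transfer} carries the finiteness to $\LL$. Invariance under translations and rotations extends it to all points of all lines, and Lemma \ref{lem:transfer} carries it back to $\gamma$. So Theorem \ref{thm:revuz} applies to $\mathcal H^h|_L$. By its proof, $\nu$ is the restriction to $\HH$ of the mean measure under $\LL$. That measure is $\sigma$-finite and invariant under translations along $L$, so it is a finite multiple of arc length. By (L1), the multiple does not depend on $L$.
\end{proof}

\begin{remark}[The real line]\label{rem:real}
Let $\lambda$ be a Hausdorff measure with gauge $h$, in any norm, and suppose that $C_\lambda<\infty$. Then $\liminf_{r\downarrow0}h(r)/r=0$, since otherwise $\lambda$ would dominate a multiple of $\mathcal H^1$, which is infinite on arcs of SLE. Hence $\lambda(\RR)=0$, and the identity in Theorem \ref{thm:main} holds on all of $\Gamma$.
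\end{remark}

\begin{remark}[Variations]
Let $\psi:\CC\to[0,\infty)$ be continuous with $\psi(0)=0$. The limit, as the mesh tends to zero, of the supremum over partitions of $\sum_i\psi(\eta(t_{i+1})-\eta(t_i))$ is a translation-invariant length functional. By Proposition \ref{prop:functional}, on interior arcs it is a constant in $[0,\infty]$ times natural length. For $\psi(z)=|z|^d(\log\log(1/|z|))^{1-d}$ near $0$, this identity is due to Holden and Yuan \cite{HY}, who also proved that the constant is positive and finite.
\end{remark}

\section*{Use of artificial intelligence}
This paper, including its proofs, was produced by an AI system.

\end{document}
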